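\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sd}{\mathcal{S}^{d}}
\newcommand{\Sc}{\mathcal{S}^{c}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\conv}{\operatorname{conv}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{The topology of stabilizing gains for switched linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the set of mode-dependent state feedback gains which stabilize a switched linear system under arbitrary switching. It has been asked whether this set is always empty or contractible. We show that the answer is yes in state dimension at most two and no in every higher dimension, in discrete and in continuous time. More precisely, the answer is yes in dimension $n$ when every input matrix has rank $0$, $n-1$ or $n$, and no other rank can be added to this list. In discrete time, we prove that every finite simplicial complex is homotopy equivalent to the set of stabilizing gains of a system with three states and at most one input per mode. Consequences for convex reformulations and for decidability are given.
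\end{abstract}

\maketitle

\section{Introduction}

We consider a switched linear system in discrete or in continuous time,
\begin{equation}\label{system}
 x(t+1)=A_{i(t)}x(t)+B_{i(t)}u(t)
 \qquad\text{or}\qquad
 \dot x(t)=A_{i(t)}x(t)+B_{i(t)}u(t),
\end{equation}
where $A_i\in\R^{n\times n}$ and $B_i\in\R^{n\times p_i}$ for $i=1,\ldots,m$. The controller observes the mode $i(t)$ but does not choose it. A \emph{gain} is a tuple $K=(K_1,\ldots,K_m)$ with $K_i\in\R^{p_i\times n}$. It defines the feedback $u=K_ix$ and the closed-loop matrices $F_i=A_i+B_iK_i$.

A gain is \emph{stabilizing} if the closed loop is exponentially stable, uniformly over all switching signals. We denote the set of stabilizing gains by $\Sd$ in discrete time and by $\Sc$ in continuous time.

The topology of these sets limits the methods which can be used to search them. A continuous descent through stabilizing gains stays in one connected component. A reformulation as a convex problem, with continuous changes of variables in both directions, forces the set to be contractible.

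A first family of results comes from quadratic Lyapunov functions. The substitution $Y_i=K_iQ$ turns the search for a gain and a common quadratic Lyapunov function into a linear matrix inequality \cite{BPG,BEFB}. The gains obtained in this way form a set which is empty or contractible. When $m=1$, they are all the stabilizing gains (see also \cite{BMM}). When $m\ge2$, a stable system need not have a common quadratic Lyapunov function \cite{DM}. One has to use general norms \cite{RS,MP}, on which the set-theoretic design methods of \cite{BM} are based.

A second family of results concerns a single plant and a controller with restricted information. The stabilizing decentralized gains can have exponentially many connected components \cite{FL}, while full-order dynamic output feedback controllers have at most two \cite{TZL}. In \eqref{system}, however, the whole state is measured and no entry of the gain is prescribed.

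This leads to the following questions, the first of which is Open question M.4 of \cite{LMI}.
\begin{enumerate}
\item For general $(A_i,B_i)$, is the set of stabilizing gains always empty or contractible?
\item If it is not, from which dimension on does this fail, and which homotopy types occur?
\end{enumerate}

\medskip
\noindent\textbf{Contributions.}
We answer the first question and find the exact threshold in both time domains.
\begin{itemize}
\item If every $B_i$ has rank $0$, $n-1$ or $n$, then $\Sd$ and $\Sc$ are empty or contractible (Theorem \ref{thm:contractible}). This covers all systems with $n\le2$.
\item For $n=3$, the set $\Sd$ can have the homotopy type of any finite simplicial complex (Theorem \ref{thm:universal}).
\item For $n=3$, the set $\Sc$ can be disconnected (Theorem \ref{thm:continuous}).
\item The list of ranks $0$, $n-1$, $n$ cannot be enlarged in any dimension (Corollary \ref{cor:ranks}).
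\end{itemize}
Our counterexamples contain modes with $B_i=0$. In continuous time, we do not determine all the possible homotopy types.

Matrix products were used to simulate computations in \cite{BT}, in higher dimension. The reduction of polynomial equations to elementary operations, which we use in Section \ref{sec:discrete}, is the usual first step of universality theorems in the style of Mn\"ev \cite{Mnev}.

\medskip
\noindent\textbf{Content.}
Section \ref{sec:prelim} recalls the description of stability by norms. Section \ref{sec:contractible} contains the positive result. Sections \ref{sec:discrete} and \ref{sec:continuous} treat dimension three, in discrete and in continuous time. We derive some consequences in Section \ref{sec:consequences} and give examples in Section \ref{sec:examples}.

\section{Norms, stability and convex fibers}\label{sec:prelim}

In this section, we fix the notation and recall two standard facts. The Euclidean norm is denoted $|\cdot|$.

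\subsection{Stable families}
A finite family of matrices $M_i$ is \emph{stable} if there are $C,\gamma>0$ such that all products satisfy
\[
 |M_{i_l}\cdots M_{i_1}|\le Ce^{-\gamma l},
 \qquad\text{respectively}\qquad
 |e^{t_lM_{i_l}}\cdots e^{t_1M_{i_1}}|\le Ce^{-\gamma(t_1+\cdots+t_l)}
\]
for $t_1,\ldots,t_l\ge0$. A family is stable if and only if the transposed family is.

\begin{defn}
For a norm $h$ on $\R^n$ and $\xi,v\in\R^n$, we set
\[
 D_h(\xi,v)=h(v)-h(\xi)\ \text{ in discrete time},\qquad
 D_h(\xi,v)=\lim_{t\downarrow0}\frac{h(\xi+tv)-h(\xi)}{t}\ \text{ in continuous time}.
\]
\end{defn}

In both cases, $D_h(\xi,v)$ is linear in $h$ and convex in $v$. We view the set $\mathcal H$ of norms as a convex subset of the space of continuous functions on the unit sphere. Then $D_h(\xi,v)$ is upper semicontinuous in $(h,\xi,v)$, since the limit above is an infimum. In continuous time, we also have
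\begin{equation}\label{subgradient}
 D_h(\xi,v)=\max_{g\in\partial h(\xi)}\<g,v\>,
 \qquad
 \partial h(\xi)=\{g\mid \<g,\cdot\>\le h,\ \<g,\xi\>=h(\xi)\}.
\end{equation}

\begin{lem}[\cite{RS,MP}]\label{lem:norm}
The family $(M_i)$ is stable if and only if there is a norm $h$ such that $D_h(\xi,M_i\xi)<0$ for all $i$ and all $\xi\ne0$. In continuous time, the maps $e^{tM_i}$, $t\ge0$, do not increase such a norm.
\end{lem}

\begin{proof}
If the family is stable, let $h(\xi)$ be the supremum of $e^{\gamma T}|W\xi|$ over all products $W$, including the identity, where $T$ is the length or the duration of $W$. Then $h(M_i\xi)\le e^{-\gamma}h(\xi)$, respectively $h(e^{tM_i}\xi)\le e^{-\gamma t}h(\xi)$.

Conversely, upper semicontinuity on the sphere gives $\gamma\in(0,1)$ with $D_h(\xi,M_i\xi)\le-\gamma h(\xi)$. The left-hand side is the increment, respectively the right derivative, of $h$ along a trajectory. Hence $h$ decays exponentially.
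\end{proof}

\subsection{Projections with convex fibers}

\begin{lem}\label{lem:fibers}
Let $X$ be a metric space, $Y$ a convex subset of a normed space, and $\mathcal W\subset X\times Y$ an open set whose fibers over $X$ are convex. Then the projection of $\mathcal W$ onto its image $X_0\subset X$ is a homotopy equivalence.
\end{lem}

\begin{proof}
As $\mathcal W$ is open, the projection has a constant section near each point of $X_0$. A partition of unity combines these sections into a continuous section over $X_0$. Line segments in the fibers deform $\mathcal W$ onto this section.
\end{proof}

\section{Contractible sets of gains}\label{sec:contractible}

We compare the set of stabilizing gains with a set of norms. We work with the transposed matrices, because the gain has no effect on $F_i^T$ along $\ker B_i^T$. More precisely, a matrix $F$ is of the form $A+BK$ if and only if $F^T=A^T$ on $\ker B^T$.

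\begin{lem}\label{lem:extension}
Suppose that $\rank B\in\{0,n-1,n\}$, and let $h$ be a norm such that $D_h(\xi,A^T\xi)<0$ for all nonzero $\xi\in\ker B^T$. Then there is a matrix $F=A+BK$ with $D_h(\xi,F^T\xi)<0$ for all $\xi\neq0$.
\end{lem}

\begin{proof}
If $B=0$, there is nothing to prove. If $\rank B=n$, we take $F=0$ in discrete time and $F=-I$ in continuous time.

Otherwise, $\ker B^T=\R c$ with $h(c)=1$. We choose $g_0\in\partial h(c)$ and set $\Pi\xi=\<g_0,\xi\>c$. Then $\Pi c=c$ and $h(\Pi\xi)\le h(\xi)$.

In discrete time, we take $F^T=A^T\Pi$. As $h(A^Tc)<1$, we have $h(F^T\xi)\le h(A^Tc)h(\xi)<h(\xi)$ for $\xi\ne0$.

In continuous time, we take $F^T=A^T\Pi+\tau(\Pi-I)$ with $\tau>0$. On the compact set of pairs $(\xi,g)$ with $|\xi|=1$ and $g\in\partial h(\xi)$, consider the continuous functions
\[
 a=\<g,\Pi\xi-\xi\>,\qquad b=\<g,A^T\Pi\xi\>.
\]
We have $a\le h(\Pi\xi)-h(\xi)\le0$. If $a=0$, then $\<g,\Pi\xi\>=h(\Pi\xi)=h(\xi)>0$. In this case, $\Pi\xi$ is a nonzero vector of $\ker B^T$ and $g\in\partial h(\Pi\xi)$, so that $b<0$ by the hypothesis and \eqref{subgradient}. By compactness, $b+\tau a<0$ everywhere for large $\tau$. We conclude by \eqref{subgradient}.
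\end{proof}

\begin{thm}\label{thm:contractible}
Suppose that $\rank B_i\in\{0,n-1,n\}$ for all $i$. Then each of the sets $\Sd$ and $\Sc$ is empty or contractible. In particular, this holds for every system with $n\le2$.
\end{thm}

\begin{proof}
Let $\mathcal W$ be the set of pairs $(K,h)$ with $h\in\mathcal H$ and $D_h(\xi,F_i^T\xi)<0$ for all $i$ and all unit vectors $\xi$. It is open by upper semicontinuity, and the fibers of both of its projections are convex. By Lemma \ref{lem:fibers}, the images of these projections are homotopy equivalent.

By Lemma \ref{lem:norm}, the first image is the set of stabilizing gains. By Lemma \ref{lem:extension}, the second image is
\[
 \{h\in\mathcal H\mid D_h(\xi,A_i^T\xi)<0\text{ for all $i$ and all nonzero }\xi\in\ker B_i^T\}.
\]
This set is convex, since $D_h$ is linear in $h$.
\end{proof}

\section{Discrete time in dimension three}\label{sec:discrete}

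In this section, we write the state as $(y,z)\in\R^2\times\R$. A mode is \emph{fixed} if $B_i=0$ and \emph{controlled} if $B_i=e_3$. The gains of the fixed modes only contribute a Euclidean factor to the set of stabilizing gains, and we omit them. With $q$ controlled modes, a gain is thus a tuple
\[
 K=(\lambda_j,\kappa_j)_{1\le j\le q}\in(\R^2\times\R)^q.
\]
The component $y$ will record the position in a computation, and $z$ will hold its current value. A switching sequence which leaves the computation will lose a definite factor in $y$.

\subsection{Chains}

\begin{defn}
A \emph{chain} $c$ of length $l\ge1$ consists of indices $j_1,\ldots,j_l\in\{1,\ldots,q\}$, real numbers $\beta_0,\ldots,\beta_l$, and unit vectors $u_1,\ldots,u_{l+1}\in\R^2$, called its \emph{sites}. Its \emph{value} is the polynomial $P_c(K)=z_l$, where
\begin{equation}\label{recursion}
 z_0=\beta_0,\qquad
 z_s=\tfrac12\bigl(\<\lambda_{j_s},u_s\>+\kappa_{j_s}z_{s-1}\bigr)+\beta_s\quad(1\le s\le l).
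\end{equation}
\end{defn}

\begin{prop}\label{prop:chains}
Consider finitely many chains, all of whose sites are pairwise nonparallel, and numbers $\varepsilon_c>0$. Suppose that
\[
 U=\{K\mid |P_c(K)|<\varepsilon_c\text{ for all }c\}
\]
is bounded and that $|\kappa_j|\le\frac12$ on $U$ for all $j$. Then there is a system in $\R^3$, with $q$ controlled modes and finitely many fixed modes, such that $\Sd=U$.
\end{prop}

\begin{proof}
\emph{The nodes.} We choose a unit vector $o$ parallel to no site, and let $Y_0$ consist of $o$ and the sites. We choose rotations $R_1,\ldots,R_q$ such that the vectors $u$ and $R_ju$, for $u\in Y_0$ and $1\le j\le q$, are pairwise nonparallel. Generic angles have this property. For $0<r<1$, the set of \emph{nodes} is
\[
 Y=Y_0\cup\bigcup_j rR_jY_0 .
\]
For $v\in Y$, let $\varphi_v(y)=\<y,v\>/|v|^2$, so that $\varphi_v(v)=1$. We fix $r$ so close to $1$ that $|\varphi_v(w)|<1$ for all distinct nodes $v,w$. Let $\theta<1$ be an upper bound for these numbers and for $\sqrt r$.

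\emph{The inner modes.} The controlled modes are given by $A_j=\operatorname{diag}(rR_j,0)$, so that
\[
 F_j(y,z)=\bigl(rR_jy,\ \<\lambda_j,y\>+\kappa_jz\bigr).
\]
For a node $v$, a site $u$ and $\beta\in\R$, let
\[
 W_{v,u,\beta}(y,z)=\bigl(\varphi_v(y)u,\ \tfrac12z+\beta\varphi_v(y)\bigr).
\]
For each chain, we add the fixed modes $W_{o,u_1,\beta_0}$ and $W_{rR_{j_s}u_s,\,u_{s+1},\,\beta_s}$ for $1\le s\le l$. These modes and the controlled ones are called \emph{inner}.

For each $u\in Y_0$ and each $j$, we draw an arrow from $u$ to $rR_ju$, labelled $F_j$. For each mode $W_{v,u,\beta}$, we draw an arrow from $v$ to $u$ with this label. The result is a tree on $Y$ with root $o$. Let $x_0=(o,0)$ and let $u_c$ be the last site of the chain $c$. By \eqref{recursion}, the product $W_c$ of the labels on the path from $o$ to $u_c$ satisfies
\begin{equation}\label{path}
 W_c\,x_0=(u_c,P_c(K)).
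\end{equation}

\emph{Estimates for inner products.} Let $\mathbb D$ be the closed unit disc and
\[
 \Omega=\conv\bigl(Y\cup(-Y)\cup r^{3/2}\mathbb D\bigr)\subset\mathbb D .
\]
We have $|\varphi_v|\le\sqrt r$ on $r^{3/2}\mathbb D$, and hence $|\varphi_v|\le1$ on $\Omega$. The action of an inner mode on $y$ does not depend on $z$ or $K$. It has the following two properties.
\begin{itemize}
\item It maps $r^{3/2}\mathbb D$ into $\theta\Omega$.
\item It maps a node along an arrow with that label if there is one, and into $\theta\Omega$ otherwise.
\end{itemize}
For the second property, note that $rR_j$ maps the nodes of length $r$ into $r^2\mathbb D\subset\theta\Omega$. It follows that $\Omega$ and $\theta\Omega$ are invariant. As the arrows form a tree, every product of $\#Y$ inner modes maps $\Omega$ into $\theta\Omega$.

Let $M$ be an upper bound for all $|\lambda_j|$ on $U$ and for all $|\beta_s|/r$. For $K\in U$, an inner mode sends $(y,z)$ to a point $(y',z')$ with
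\[
 |z'|\le\tfrac12|z|+M|y|.
\]
Therefore the inner modes form a stable family. Moreover, if $W$ is a product of inner modes, possibly empty, and $Wx_0=(y,z)$, then
\begin{equation}\label{offpath}
 |z|\le2M,\qquad\text{and}\qquad |\varphi_{u_c}(y)|\le\theta\ \text{ unless $W$ is the word $W_c$}.
\end{equation}

\emph{The return modes.} We choose $\eta>0$ with $\theta+2\eta M<1$ and $\eta\varepsilon_c\le1$ for all $c$. For each chain, we add the two fixed modes of rank one
\[
 G_c^{\pm}(y,z)=\ell_c^\pm(y,z)\,x_0,
 \qquad
 \ell_c^\pm(y,z)=(1-\eta\varepsilon_c)\varphi_{u_c}(y)\pm\eta z .
\]
This completes the construction.

By \eqref{path}, the vector $x_0$ is an eigenvector of $G_c^\pm W_c$, with eigenvalue
\begin{equation}\label{eigenvalue}
 1-\eta\varepsilon_c\pm\eta P_c(K).
\end{equation}
If $K\in\Sd$, these eigenvalues are less than $1$, so that $K\in U$.

Conversely, let $K\in U$. By \eqref{path} and \eqref{offpath}, there is $\sigma<1$ such that $|\ell_c^\pm(Wx_0)|\le\sigma$ for all $c$ and all inner products $W$. These numbers also decay exponentially with the length $t$ of $W$. Hence they are at most $\rho^{t+1}$ for some $\rho<1$. A product containing $k\ge1$ return modes has the form
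\[
 W_kG_kW_{k-1}\cdots G_1W_0
 =\Bigl(\prod_{i=1}^{k-1}\ell_{i+1}(W_ix_0)\Bigr)\,(W_kx_0)\,(\ell_1\circ W_0),
\]
where the $W_i$ are inner products and $G_i=x_0\ell_i$. Its norm therefore decays exponentially with its length, and $K\in\Sd$.
\end{proof}

\subsection{Realization of homotopy types}
We use the triangulation theorem for functions \cite[Theorem 4.5]{Coste}. It states that a continuous semialgebraic function on a compact semialgebraic set is affine on each simplex of some finite semialgebraic triangulation.

\begin{thm}\label{thm:universal}
For every finite simplicial complex $\Delta$, there is a system in $\R^3$, with $B_i\in\{0,e_3\}$ for all $i$, such that $\Sd$ is homotopy equivalent to $\Delta$.
\end{thm}

\begin{proof}
Let $1,\ldots,\nu$ be the vertices of $\Delta$. Adding $1$ to the barycentric coordinates identifies $\Delta$ with the set of $t\in[1,2]^\nu$ such that
\[
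 \sum_it_i=\nu+1,\qquad \prod_{i\in I}(t_i-1)=0\quad\text{for each nonface $I$ of $\Delta$}.
\]
Each of these equations can be written $f=g$, where $f$ and $g$ are nonzero polynomials with nonnegative integer coefficients.

On positive numbers, the constant $1$ and the operations $(a,b)\mapsto1/(ab)$ and $a\mapsto1/(a+1)$ generate inverses and products. They also generate sums, since $a+b=a(1+b/a)$. We compute each $f$ and each $1/g$ by these operations and introduce a new variable for every step. This identifies $\Delta$ with a compact set $X_0\subset\R^q$. It is defined by $|t_i-\frac32|\le\frac12$ for $i\le\nu$ and by the vanishing of polynomials of the forms
\[
 t_k-1,\qquad t_at_bt_k-1,\qquad (t_a+1)t_k-1,\qquad t_at_b-1 .
\]
We choose an integer $T\ge1$ with $|t_j|\le T$ on $X_0$ for all $j$, and add these inequalities to the description.

Set $\kappa_j=t_j/(4T)$. When all the $\lambda_j$ vanish, \eqref{recursion} gives
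\[
 P_c=\sum_{s=0}^l\frac{\beta_s}{(8T)^{l-s}}\;t_{j_{s+1}}\cdots t_{j_l},
\]
where the $\beta_s$ are arbitrary. Every condition in the description of $X_0$ is therefore of the form $|P_c|\le b_c$ at $\lambda=0$, for some chain $c$ and some $b_c\ge0$.

For each $j$, we add two chains of length one with index $j$ and $\beta_0=\beta_1=0$, and we set $b_c=0$ for them. Their values are $\frac12\<\lambda_j,u\>$ and $\frac12\<\lambda_j,u'\>$. We take all the sites pairwise nonparallel, so that these two values determine $\lambda_j$.

Now consider the continuous semialgebraic function
\[
 \psi(K)=\max\bigl(0,\ \max_c(|P_c(K)|-b_c)\bigr).
\]
Its zero set $X=\{\lambda=0,\ t\in X_0\}$ is homeomorphic to $\Delta$. The function $\psi$ is proper. Indeed, a bound on $\psi$ bounds each $\lambda_j$ through the last chains, and then each $\kappa_j$ through the chain for $|t_j|\le T$. Since $|\kappa_j|\le\frac14$ on $X$, the set
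\[
 U=\{\psi<\varepsilon\}=\{K\mid|P_c(K)|<b_c+\varepsilon\text{ for all }c\}
\]
satisfies the hypotheses of Proposition \ref{prop:chains} for small $\varepsilon>0$. Thus $U=\Sd$ for some system.

Finally, we triangulate $\psi$ on $\{\psi\le1\}$. We take $\varepsilon<1$ smaller than all positive values of $\psi$ at vertices. Each point of $U$ then has positive barycentric weight on the vertices in $X$. Scaling the other weights down to zero and renormalizing gives a deformation retraction of $U$ onto $X$.
\end{proof}

\section{Continuous time in dimension three}\label{sec:continuous}

In continuous time, the component $y$ cannot jump between nodes. We let it travel along a convex curve made of spiral arcs and segments.

\subsection{An invariant convex curve}
We identify $\R^2$ with $\C$. Let $\gamma>0$ be the solution of $e^{\pi\gamma/6}(\sqrt3+\gamma)=2$, and set
\[
 P=\mathrm i-\gamma,\qquad s=\tfrac12e^{\pi\gamma/6},\qquad\text{so that}\qquad 1+sP=e^{\pi\gamma/6}e^{\mathrm i\pi/6}.
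\]
Let $\tau_0=\tau_1=\pi/8$ and $\tau_2=\pi/4$. Starting from $v_0=1$, we define
\[
 p_k=e^{\tau_kP}v_k,\qquad v_{k+1}=(1+sP)p_k\qquad(k=0,1,2).
\]
Then $v_3=-v_0$. We join $v_k$ to $p_k$ by the arc $e^{tP}v_k$, and $p_k$ to $v_{k+1}$ by a segment. This path and its opposite form a closed curve.

The tangent direction turns left by $\tau_k$ along the $k$-th arc, is continuous at $p_k$, and turns left by $\pi/6$ at $v_{k+1}$. Its total turning is $2\pi$, so the curve bounds a symmetric convex body $\Omega$. Let $n_k$ be the real linear form equal to $1$ on $[p_k,v_{k+1}]$.

\begin{lem}\label{lem:curve}
For $j,k\in\{0,1,2\}$, the function $f(t)=n_j(e^{tP}v_k)$ satisfies $|f|\le1$ on $[0,\infty)$. Equality holds only in the following cases.
\begin{itemize}
\item[(a)] $t=0$ and $v_k=\pm v_{j+1}$. Then $|f|$ has a negative derivative at $0$.
\item[(b)] $k=j$ and $t=\tau_j$. Then $f(t)=1$.
\end{itemize}
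\end{lem}

\begin{proof}
The vector field $y\mapsto Py$ is tangent to the arcs. At the point $(1+s'P)p_k$ of a segment, it makes the angle $\arg(1+s'P)\in[0,\pi/6]$ with the segment, on the inner side. Hence its flow maps $\Omega$ into itself, by Nagumo's theorem (see \cite{BM}). Being linear and invertible, the flow also maps the interior of $\Omega$ into itself.

For $t$ slightly larger than $\tau_k$, the spiral $e^{tP}v_k$ lies in the open triangle with vertices $0,p_k,v_{k+1}$. It is therefore interior to $\Omega$ for all $t>\tau_k$. On $\Omega$, we have $|n_j|=1$ only on $\pm[p_j,v_{j+1}]$, because the arcs are strictly convex. This leaves cases (a) and (b). In case (a), the field makes the angle $\pi/6$ with the segment, so the derivative is negative.
\end{proof}

\subsection{A disconnected set of gains}

\begin{thm}\label{thm:continuous}
There is a system in $\R^3$, with one controlled mode and nine fixed modes, such that $\Sc$ is disconnected.
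\end{thm}

\begin{proof}
\emph{Three equations with two solutions.} For a gain $K=(\lambda,\kappa)$, let
\[
 F(y,z)=(Py,\ \<\lambda,y\>+\kappa z).
\]
With $\tau=\pi/8$, $Q=e^{\tau P}$ and $\mu=e^{\tau\kappa}$, we have
\[
 e^{\tau F}(y,z)=(Qy,\ \mu z+L(y)),
 \qquad
 L(y)=\Bigl\<\lambda,\ \Bigl(\int_0^\tau e^{\kappa(\tau-t)}e^{tP}\,dt\Bigr)y\Bigr\>.
\]
The integral has positive imaginary part. For fixed $\kappa$, the map $\lambda\mapsto L$ is thus a linear isomorphism.

We choose a real linear form $a$ on $\C$ with $a(Qv_2)=1$, and set
\[
 x_0=(v_0,a(v_0)),\quad x_1=(v_1,a(v_1)),\quad x_2=(v_2,a(v_2)+1),\quad x_3=-x_0 .
\]
The vectors $x_0,x_1,x_2$ form a basis of $\R^3$. Let $b_0=b_1=0$ and $b_2=-3/16$, and define $E_k(K)$ by
\[
 e^{\tau_kF}x_k=(p_k,\ b_k+E_k(K))\qquad(k=0,1,2).
\]
We have $E_0=E_1=0$ if and only if $L=-\mu a$. In this case,
\[
 E_2=\mu(\mu-1)+\tfrac3{16}=(\mu-\tfrac14)(\mu-\tfrac34).
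\]
Hence there are two gains $K^-$ and $K^+$ at which all the $E_k$ vanish. They have $\kappa<0$ and lie on opposite sides of the hyperplane $H=\{\mu=\frac12\}$.

On $H$, the map $(E_0,E_1,E_2)$ is affine and has no zero. There is therefore $\varepsilon>0$ such that
\begin{equation}\label{gap}
 \max_k|E_k(K)|\ge2\varepsilon\qquad\text{for all }K\in H.
\end{equation}

\emph{The system.} Let $\zeta_k$ be the linear form on $\R^3$ with $\zeta_k(e_3)=1$ which vanishes at $(p_k,b_k)$ and at $x_{k+1}$. Let $d_k$ be the linear form in $y$ with $d_k(p_k)=1$ and $d_k(v_{k+1})=0$. For $\eta>0$ and $\sigma\in\{-1,0,1\}$, we set
\[
 \ell_{k,\sigma}=n_k+\eta\,(\sigma\zeta_k-|\sigma|\varepsilon d_k),
 \qquad
 G_{k,\sigma}(x)=\ell_{k,\sigma}(x)\,x_{k+1}.
\]
Since $\ell_{k,\sigma}(x_{k+1})=1$, each $G=G_{k,\sigma}$ is a projection, and
\begin{equation}\label{flow}
 e^{t(G-I)}=e^{-t}I+(1-e^{-t})G.
\end{equation}
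For $\delta>0$, our system has the controlled mode $F-\delta I$ and the nine fixed modes $G_{k,\sigma}-(1+\delta)I$. We choose first $\eta$ and then $\delta$.

\emph{The gains $K^\pm$ are stabilizing.} Let $K=K^\pm$. We can write
\[
 \ell_{j,\sigma}(e^{tF}x_k)=f(t)+\eta g(t),
\]
where $f$ is as in Lemma \ref{lem:curve}. Both $f$ and $g$ are smooth, independent of $\eta$, and tend to $0$ at infinity. If $\sigma=0$, then $g=0$. Otherwise, $g(0)=0$ in case (a) of the lemma, and $g(\tau_j)=-\varepsilon$ in case (b). Outside neighborhoods of these times, $|f|$ is bounded by a constant less than $1$. We can therefore fix $\eta$ so small that, for both gains,
\[
 |\ell_{j,\sigma}(e^{tF}x_k)|\le1\qquad\text{for all $j,k,\sigma$ and all $t\ge0$}.
\]

The closed convex hull of the points $\pm e^{tF}x_k$, $t\ge0$, is the unit ball of a norm. It is invariant under $e^{tF}$ and under each $G_{j,\sigma}$. By \eqref{flow}, it is also invariant under $e^{t(G_{j,\sigma}-I)}$. Along every trajectory of the system, this norm thus decays at least at rate $\delta$. Hence $K^\pm\in\Sc$ for every $\delta>0$.

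\emph{No gain in $H$ is stabilizing.} Suppose that $K\in H\cap\Sc$. Lemma \ref{lem:norm} gives an operator norm with $\|e^{tF}\|\le e^{\delta t}$ and $\|e^{t(G_{k,\sigma}-I)}\|\le e^{\delta t}$. Taking $t=\delta^{-1/2}$ in \eqref{flow}, we obtain
\[
 \|G_{k,\sigma}\|\le\omega(\delta):=\frac{e^{\sqrt\delta}+e^{-1/\sqrt\delta}}{1-e^{-1/\sqrt\delta}} .
\]
The product
\[
 G_{2,\sigma_2}e^{\tau_2F}\,G_{1,\sigma_1}e^{\tau_1F}\,G_{0,\sigma_0}e^{\tau_0F}
\]
has the eigenvector $x_0$, with eigenvalue
\[
 -\prod_{k=0}^2\bigl(1+\eta(\sigma_kE_k(K)-|\sigma_k|\varepsilon)\bigr).
\]
By \eqref{gap}, there is an index $k$ with $|E_k(K)|\ge2\varepsilon$. We let $\sigma_k$ be the sign of $E_k(K)$ for this index and take the other two equal to $0$. Comparing the eigenvalue with the norm of the product gives
\[
 1+\eta\varepsilon\le\omega(\delta)^3e^{\pi\delta/2}.
\]
This inequality does not involve $K$, and it fails for small $\delta$ because $\omega(\delta)\to1$. For such a $\delta$, the set $\Sc$ misses $H$ and meets both of its sides.
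\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{The ranks of the input matrices}

\begin{cor}\label{cor:ranks}
Let $n\ge3$ and $1\le p\le n-2$. In each time domain, there is a system in $\R^n$, with $\rank B_i\in\{0,p\}$ for all $i$, whose set of stabilizing gains is disconnected.
\end{cor}

\begin{proof}
We write $\R^n=\R^3\oplus\R^{n-3}$ and give the controlled modes the input matrix $(e_3,\ldots,e_{p+2})$. To a gain of the enlarged system, we associate the gain formed by the first three entries of the first row of each controlled mode.

In discrete time, we start from Theorem \ref{thm:universal} with $\Delta$ disconnected and extend all the $A_i$ by zero. Stabilizing gains remain stabilizing when extended by zero. In the products $G_c^\pm W_c$, each controlled mode is followed by a fixed mode, which annihilates $\R^{n-3}$. The eigenvalues \eqref{eigenvalue} are therefore those of the associated gain. It follows that the original set $\Sd$ is a retract of the new one.

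In continuous time, we extend the open-loop part of $F$ and the projections $G_{k,\sigma}$ by zero, and form the modes as in Theorem \ref{thm:continuous}. The extensions of $K^\pm$ by zero are stabilizing. Since the projections annihilate $\R^{n-3}$, the last step of that proof excludes every gain whose associated gain lies in $H$.
\end{proof}

\subsection{Convex reformulations}
A \emph{continuous convex reformulation} of a nonempty set $S$ consists of a convex subset $Z$ of a topological vector space and of continuous maps $S\to Z\to S$ whose composition is the identity. The substitution $Y_i=K_iQ$ provides one for quadratic stabilization. Such maps carry a contraction of $Z$ to a contraction of $S$. Corollary \ref{cor:ranks} thus gives the following.

\begin{cor}
For every $n\ge3$, in each time domain, there is a stabilizable system in $\R^n$ whose set of stabilizing gains has no continuous convex reformulation, of finite or infinite dimension.
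\end{cor}

\subsection{Decidability}

\begin{cor}
No algorithm decides whether $\Sd$ is simply connected for a given system in $\R^3$ with rational entries.
\end{cor}

\begin{proof}
The construction of Theorem \ref{thm:universal} can be carried out effectively over $\mathbb Q$. Rational unit vectors and rational rotations are dense. For small rational $\varepsilon$, there is a semialgebraic deformation retraction of $U$ onto $X$. We can thus find a suitable $\varepsilon$ by enumerating its candidates together with bounds on the complexity of the retraction, and applying Tarski's decision procedure. The same procedure finds rational $r$, $\theta$, $M$ and $\eta$.

An algorithm as in the statement would then decide whether a finite connected complex is simply connected. Applied to presentation complexes, it would decide whether a finitely presented group is trivial. This contradicts the Adian--Rabin theorem \cite{Rabin}.
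\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
One controlled mode suffices to obtain any finite number of components in discrete time. Let $f(t)=\prod_{k=1}^N(t-k)$ and $\kappa=t/(4N)$. By Horner's rule, $f$ is the value at $\lambda=0$ of a chain of length $N$ with all indices equal to $1$. We add the chain for $|t|\le N$ and the two chains which determine $\lambda$. The proof of Theorem \ref{thm:universal} gives a system for which $\Sd\subset\R^3$ has exactly $N$ connected components, each of them contractible.
\end{example}

\begin{example}
Let $\Delta$ be a triangulation of the real projective plane. Theorem \ref{thm:universal} gives a system with three states for which any two stabilizing gains are joined by a path of stabilizing gains. However, $\Sd$ has fundamental group $\mathbb Z/2\mathbb Z$. Thus a continuous convex reformulation can fail to exist even when the set of stabilizing gains is connected.
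\end{example}

\end{document}
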